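# Singularity Resolution and Power-Law Solutions in Stelle Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stelle gravity has been reported not to resolve the big-bang singularity under any reasonable conditions. We show that this conclusion depends on exact isotropy. With no tachyon and no spatial curvature, the theory has geodesically complete bouncing solutions of arbitrarily small curvature. For any masses of the scalar and spin-2 modes, an open set of Bianchi I solutions joins a contracting power law $|t|^\alpha$ to an expanding one, for each $\alpha>2/3$. Under an explicit condition on the mass ratio, every $\alpha>1/3$ occurs, and there are bounces even in vacuum. With a positive cosmological constant, we construct a bounce on the three-torus and prove that it is nonlinearly stable, to the past and the future, against small perturbations with no symmetry.

## I. Introduction

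The singularity theorems [1] leave General Relativity (GR) little room for a spatially flat bounce, and it is natural to ask whether higher-curvature terms help. Das, Haque and Tema [2] examined this by inserting isotropic power laws into the Raychaudhuri equations of three theories. They concluded that Stelle gravity [3] cannot avoid the singularity, whereas $f(R)$ gravity and Brans-Dicke theory may, with accelerating solutions slightly favoured over ekpyrosis.

Other work on Stelle gravity gives partial answers. Its massive spin-2 ghost can defocus geodesics [4], but this does not establish that a complete solution exists. Barrow and Hervik [5] found local expansions about turning points of Bianchi I and II models. They also gave the conditions for homogeneous linear stability of de Sitter space (see also [6]), and Salvio [7] studied Bianchi I solutions numerically. Asorey, Ezquerro and Pardina [8] found singularity-free isotropic solutions numerically, but only when the scalar mode is a tachyon, and reported them to be unstable. We know of no earlier proof of a complete, spatially flat bounce in the tachyon-free theory.

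We give such proofs here. The mechanism combines two known facts: an oscillating massive spin-2 field gravitates like dust [9], and the ghost has negative energy [3,10]. An isotropic metric has no Weyl curvature and misses this effect, whereas a small oscillating anisotropy produces it.

Sections II and III fix what we mean by singularity resolution. Section IV constructs the power-law bounces (Theorem 1). Section V treats a positive cosmological constant and removes all symmetry (Theorem 2). Section VI compares with $f(R)$ and Brans-Dicke theory, and Section VII collects the results.

## II. Cosmology and Power-law Solutions

We set $8\pi G=1$ and consider diagonal Bianchi I metrics

$$ds^2=-dt^2+\sum_{i=1}^3a_i(t)^2dx_i^2 \tag{1}$$

with a comoving fluid $p=w\rho$, $\rho\ge0$. The corresponding isotropic solution of GR has $a\propto|t|^\alpha$, where

$$\alpha=\frac{2}{3(1+w)} . \tag{2}$$

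It accelerates for $\alpha>1$ and is ekpyrotic for $\alpha<1/3$.

An exact power law is singular in every theory, since comoving observers reach $a=0$ in finite time. A power law can therefore only describe the asymptotics of a non-singular universe.

**Definition.** A *complete bounce with exponent $\alpha>0$* is a geodesically complete solution (1), defined for all $t\in\mathbb R$, whose curvature is bounded in the comoving frame, and for which each $a_i/|t|^\alpha$ has positive finite limits as $t\to\pm\infty$.

## III. Raychaudhuri Equation and the Focusing Theorem

Twist-free time-like and null geodesic congruences obey

$$\frac{d\theta}{dt}\le-\frac{\theta^2}{3}-R_{ab}u^au^b,\qquad \frac{d\hat\theta}{d\lambda}\le-\frac{\hat\theta^2}{2}-R_{ab}n^an^b . \tag{3}$$

A bounce requires the convergence conditions to fail somewhere. This cannot be tested on an exact power law, for which $d\theta/dt=-3\alpha/t^2<0$ whatever the field equations. Nor is such a failure sufficient, so we prove completeness directly.

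For (1) the criterion is simple: *if the $a_i$ are smooth on $\mathbb R$ and bounded away from zero, every geodesic is complete.* Indeed, $p_i=a_i^2\,dx_i/d\lambda$ is conserved and $(dt/d\lambda)^2=\sum_ip_i^2/a_i^2+\text{const}$. All coordinate velocities are therefore bounded.

## IV. Stelle Gravity

We write the action as

$$\mathcal S=\frac12\int d^4x\sqrt{-g}\left(R-2\Lambda+\frac{R^2}{6\mu^2}-\frac{C_{abcd}C^{abcd}}{2m^2}\right)+\mathcal S_{\rm matter}. \tag{4}$$

Here $\mu>0$ and $m>0$ are the masses of the scalar and spin-2 modes, so neither is a tachyon. Define

$$\Gamma=\frac{41}{128\mu^2}-\frac1{4m^2}.$$

Some results require

$$\Gamma>0,\qquad m\neq\mu, \tag{5}$$

which holds in particular whenever $m>\mu$.

**Theorem 1.** *Let $\Lambda=0$.*

*(a) For any $\mu,m$ and any $-1<w<0$, a non-empty open set of solutions of the form (1) with $\rho>0$ consists of complete bounces with exponent (2).*

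*(b) Assume (5). For any $w\ge0$, an open set of solutions of the form (1) with $\rho\ge0$ consists of complete bounces with exponent $2/3$. It contains solutions with $\rho>0$ and vacuum solutions.*

*(c) Assume (5). For any $0<w<1$ there are complete bounces with exponent (2).*

*In each case the supremum of the curvature can be made arbitrarily small.*

The fluid always obeys the null energy condition, and it obeys the strong one when $w\ge-1/3$.

### A. Field equations

Put $F=1+R/(3\mu^2)$ and $y=1-1/F$. All our solutions have $F>0$, so we may use the metric $\tilde g=Fg$ [11]. The Weyl term is unchanged, and $R+R^2/(6\mu^2)$ becomes $\tilde R-\frac32(\tilde\nabla\ln F)^2-\frac32\mu^2y^2$. When $\Lambda\neq0$ we treat it as a fluid with $w=-1$. Write

$$\tilde g=-d\tau^2+b^2\sum_ie^{2\beta_i}dx_i^2,\qquad\sum_i\beta_i=0 .$$

With a prime for $d/d\tau$, define

$$h=\frac{b'}b,\quad \sigma=\beta',\quad v=\frac{\sigma'+h\sigma}{m},\quad z=\frac{F'}{\mu F},\quad \varrho=\frac{\rho}{F^2}\propto b^{-3(1+w)}F^{(3w-1)/2}.$$

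The vectors $\beta,\sigma,v$ lie in the Euclidean plane of triples with zero sum.

We have $\tilde R=6h'+12h^2+|\sigma|^2$. The Weyl tensor is purely electric, with eigenvalues $-\frac12mv_i-\sigma_i^2+\frac13|\sigma|^2$. Since $\sum\sigma_i^4=\frac12|\sigma|^4$,

$$\tilde C^2=2m^2|v|^2+\tfrac43|\sigma|^4+\tfrac83b^{-3}\Big(b^3\sum_i\sigma_i^3\Big)' .$$

Up to a constant factor and a total derivative, the Lagrangian is

$$b^3\Big[-6h^2+|\sigma|^2+\tfrac32\mu^2(z^2-y^2)-|v|^2-\tfrac{2}{3m^2}|\sigma|^4-2\varrho\Big].$$

With the lapse restored, it yields all the field equations, because the ansatz is the fixed set of a compact symmetry group (translations and reflections of the torus). The variable $\beta$ is cyclic, and we call its conserved momentum $2b^3s$. The equations are

$$
\begin{aligned}
\sigma'&=mv-h\sigma, & v'&=-2hv-m(\sigma-s)+\tfrac4{3m}|\sigma|^2\sigma,\\
y'&=\mu(1-y)z, & z'&=-3hz-\mu y(1-y)+\tfrac{1-3w}{3\mu}\varrho,\\
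s'&=-3hs, & \varrho'&=-3(1+w)h\varrho-\tfrac12(1-3w)\mu z\varrho,
\end{aligned} \tag{6}
$$

$$6h'=-12h^2-|\sigma|^2-\tfrac32\mu^2z^2+3\mu^2y^2+(1-3w)\varrho, \tag{7}$$

together with the Friedmann constraint

$$6h^2=2\varrho+\mathcal E_0-\mathcal E_2, \tag{8}$$

$$\mathcal E_0=\tfrac32\mu^2(y^2+z^2),\qquad \mathcal E_2=|\sigma|^2+|v|^2-\tfrac2{3m^2}|\sigma|^4-2\sigma\cdot s .$$

The difference $\mathcal C$ of the two sides of (8) obeys $\mathcal C'=-4h\mathcal C$, so the constraint propagates. The physical metric is recovered from

$$a_i=be^{\beta_i}\sqrt{1-y},\qquad dt=\sqrt{1-y}\,d\tau . \tag{9}$$

In the isotropic case $\sigma=v=s=0$, a turning point has $h=\mu z/2$. Then (8) gives $2\varrho+\frac32\mu^2y^2=0$, which is impossible for $\rho>0$. The anisotropic term $-\mathcal E_2$ removes this obstruction.

### B. Time-like Raychaudhuri equation

Eliminating $3h^2$ from (7) by means of (8) gives the Raychaudhuri equation for the expansion $3h$:

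$$6h'+9h^2=-3w\varrho-\tfrac94\mu^2(z^2-y^2)+\tfrac12(|v|^2-|\sigma|^2)-\frac{|\sigma|^4}{3m^2}-\sigma\cdot s . \tag{10}$$

The quadratic terms oscillate. We absorb them into the expansion, as in the method of averaging [12]. Define

$$X=\frac{\sigma\cdot v}m,\qquad P=yz+y^2z+\frac{z^3}3+\frac{87y^3z+41yz^3}{128},\qquad Z=\frac{3\mu}8P-\frac X{12},$$

$$K=h+Z,\qquad Y=\exp\Big(\tfrac32\int_0^\tau K\Big),\qquad N=\mathcal E_0+|\sigma|^2+|v|^2+\varrho+|s| .$$

We normalize $b(0)=1$ and $\beta(0)=0$. Below, $N$ is small and implied constants depend on $\mu,m,w$. By (7) and (8), $h^2$, $h'$ and $Z$ are all $O(N)$.

**Lemma 1.** *Along any solution,*

$$\frac{4Y''}{Y}=-3w\varrho+\frac{41\mathcal E_0^2}{128\mu^2}-\frac{|\sigma|^4}{m^2}+O\Big(N|X|+N^{5/2}+|h|N^{3/2}+(\varrho+|s|)N^{1/2}\Big). \tag{11}$$

*Proof.* From (6),

$$X'+3hX=|v|^2-|\sigma|^2+\tfrac4{3m^2}|\sigma|^4+\sigma\cdot s, \tag{12}$$

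$$P'+3hP=\mu(1-y)(zP_y-yP_z)+3h(P-zP_z)+\tfrac{1-3w}{3\mu}\varrho P_z .$$

Direct expansion gives $P-zP_z=O(N^{3/2})$ and

$$(1-y)(zP_y-yP_z)=z^2-y^2-\tfrac9{16}y^2z^2+\tfrac{41}{128}(y^2+z^2)^2+O(N^{5/2}).$$

Moreover $9Z^2=\frac{81}{64}\mu^2y^2z^2+O(N|X|+N^{5/2})$. Insert these relations and (10) into

$$4Y''/Y=6K'+9K^2=(6h'+9h^2)+6(Z'+3hZ)+9Z^2 .$$

The quadratic terms and the explicit $y^2z^2$ terms cancel, leaving (11). ∎

We need four further consequences of (6). With $I=\mathcal E_2+hX$ and $J=(\sigma-s)\wedge v$,

$$I'+3hI=h'X+h\big(2|\sigma|^4/m^2+3\sigma\cdot s\big), \tag{13}$$

$$J'+3hJ=2h\,s\wedge v-\tfrac4{3m}|\sigma|^2s\wedge\sigma, \tag{14}$$

$$\tfrac13\big(\ln(Y^2/b^3)\big)'=Z=\Big(\tfrac3{16}y^2-\tfrac1{24m^2}|\sigma|^2\Big)'+O(N^{3/2}), \tag{15}$$

$$(\beta+v/m)'=O\big(|h|N^{1/2}+N^{3/2}+|s|\big). \tag{16}$$

We pose data satisfying (8) and $K(0)=0$, so that $Y(0)=1$ and $Y'(0)=0$. The equations are invariant under reversal of $\tau$, which changes the signs of $h,\sigma,s,z$ and $K$. Our conditions on the data share this invariance, so it suffices to treat $\tau\ge0$. A solution continues for as long as $N$ stays small.

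### C. Accelerating and other power laws with $\alpha>2/3$

Let $-1<w<0$ and $\nu=1+w$. For small $\epsilon$, take data with

$$\varrho=\epsilon^2,\qquad N<4\epsilon^2,\qquad|s|<\epsilon^4,\qquad K=0 . \tag{17}$$

An example is $h=y=z=0$, $\sigma=s=0$, $|v|^2=2\epsilon^2$.

Put $\Phi(Y)^2=\frac34\epsilon^2(Y^{-2w}-1)$. By (11), $Y''(0)=-\frac34w\epsilon^2(1+O(\epsilon))>0$. Hence on some initial interval

$$Y\ge1,\qquad Y'\ge\Phi/2,\qquad N\le9\epsilon^2Y^{-2\nu}. \tag{18}$$

We show that these bounds improve themselves. First,

$$\int N\,d\tau\le18\epsilon^2\int_1^\infty\frac{Y^{-2\nu}\,dY}{\Phi}=O(\epsilon),$$

because the integrand decays as $Y^{-2-w}$. Since $Z=O(N)$, we get $b^3=Y^2(1+O(\epsilon))$, and hence $\varrho=\epsilon^2Y^{-2\nu}(1+O(\epsilon))$.

The right side of (11) is $-3w\varrho+O(N^{3/2})$, so

$$4Y''=-3w\epsilon^2Y^{-1-2w}(1+O(\epsilon)).$$

Multiplying by $Y'\ge0$ and integrating gives $Y'^2=\Phi^2(1+O(\epsilon))$. This improves the bound on $Y'$, and shows that $6h^2\le(2+O(\epsilon))\epsilon^2Y^{-2\nu}$.

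Next, (13) gives $(b^3I)'=O(b^3N^2)$. As $Y^{2-2\nu}$ increases, $b^3I=I(0)+O(\epsilon^3Y^{2-2\nu})$. Since $I=|\sigma|^2+|v|^2+O(N^{3/2})$,

$$|\sigma|^2+|v|^2\le(3+O(\epsilon))\epsilon^2Y^{-2\nu}.$$

The constraint now bounds $\mathcal E_0+2\varrho$ by $(5+O(\epsilon))\epsilon^2Y^{-2\nu}$. Thus $N\le(8+O(\epsilon))\epsilon^2Y^{-2\nu}$, which improves the last bound in (18). By continuity, (18) holds for all $\tau\ge0$, and $Y\to\infty$.

Since $N$ is integrable, $b^3/Y^2$ converges. Hence $\varrho Y^{2\nu}\to\varrho_\infty>0$, and (11) integrates to

$$Y'^2=\tfrac34\varrho_\infty Y^{-2w}(1+o(1)). \tag{19}$$

It follows that $Y^{2/3}/\tau^\alpha$ has a positive limit, with $\alpha$ given by (2).

### D. Vacuum, dust and decelerating power laws

Now let $w\ge0$ and assume (5). The bounce will come from the quartic terms in (11), so we must follow the oscillations more closely. Let $\sigma^\perp$ denote $\sigma$ rotated by a right angle, in either sense, and orient the plane so that $\sigma\wedge v=\sigma^\perp\cdot v$. Take data with $K=0$ and

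$$|\sigma|^2+|v|^2=\epsilon^2,\quad|v-\sigma^\perp|<\epsilon^2,\quad N<3\epsilon^2,\quad|s|<\epsilon^4,\quad\varrho=\tfrac13\eta\Gamma\epsilon^4, \tag{20}$$

where $0\le\eta\le2$. An example is

$$v=\sigma^\perp,\qquad s=0,\qquad h=z=0,\qquad y>0\text{ fixed by (8)}. \tag{21}$$

We use the slow time $T=\epsilon^2\tau$.

**Lemma 2.** *Fix $Q>0$, allow constants to depend on $Q$, and let $\epsilon$ be small. On any initial interval where $0\le Y_T\le Q$ and $\int Y^{-2}dT\le Q$, we have*

$$N\le3\epsilon^2Y^{-2},\qquad h=O(\epsilon^2/Y),\qquad b^3=Y^2(1+O(\epsilon)),$$

$$\tfrac4\Gamma Y_{TT}=Y^{-3}-\eta wY^{-1-2w}+O(\epsilon^{1/2})\big(Y^{-2}+wY^{-1-2w}\big), \tag{22}$$

$$\tfrac4\Gamma Y_T^2=1-Y^{-2}-\eta(1-Y^{-2w})+O(\epsilon^{1/2})(1-Y^{-2}). \tag{23}$$

*If $s=0$ and $w>0$, the $Y^{-2}$ in the error of (22) may be replaced by $Y^{-3}$.*

*Proof.* Assume provisionally that $N\le4\epsilon^2Y^{-2}$. Then $h=K-Z=O(\epsilon^2/Y)$ and $\int N^{3/2}d\tau=O(\epsilon)$. Equation (15) gives $b^3=Y^2(1+O(\epsilon))$. Hence

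$$\varrho=\varrho(0)Y^{-2-2w}(1+O(\epsilon)),\qquad s=O(\epsilon^4Y^{-2}).$$

By (7), $h'X=\Pi+O((h^2+\varrho)N)$, where

$$\Pi=\tfrac16X\big(3\mu^2y^2-\tfrac32\mu^2z^2-|\sigma|^2\big).$$

Consider the linear flow $\sigma'=mv$, $v'=-m\sigma$, $y'=\mu z$, $z'=-\mu y$. Along it, $X|\sigma|^2$ is the derivative of $|\sigma|^4/(4m^2)$. The products $Xy^2$ and $Xz^2$ contain only the frequencies $2m$ and $2m\pm2\mu$, which are non-zero by (5). So $\Pi$ is the derivative along this flow of a homogeneous quartic polynomial $\Psi(\sigma,v,y,z)$.

The true flow differs from the linear one by $O(N)$, so $\Psi'+3h\Psi=\Pi+O(N^{5/2})$. Equations (13) and (14) therefore give

$$\big(b^3(I-\Psi)\big)'=O(\epsilon^5Y^{-2}),\qquad(b^3J)'=O(\epsilon^7Y^{-2}).$$

Integrating, with $\int Y^{-2}d\tau\le Q\epsilon^{-2}$, we find that both $|\sigma|^2+|v|^2$ and $2\sigma\wedge v$ equal $\epsilon^2Y^{-2}(1+O(\epsilon))$. Their difference is $|v-\sigma^\perp|^2$. Consequently

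$$|\sigma|^2=\tfrac12\epsilon^2Y^{-2}(1+O(\epsilon^{1/2})),\qquad X=O(\epsilon^{5/2}Y^{-2}).$$

The constraint gives $\mathcal E_0=\epsilon^2Y^{-2}(1+O(\epsilon))$. Thus $N=(2+O(\epsilon))\epsilon^2Y^{-2}$, which justifies the provisional assumption.

Substitution in (11) gives (22) and its refinement. Multiplying by $Y_T\ge0$ and integrating gives (23), on using $1-Y^{-2w}\le\max(1,w)(1-Y^{-2})$. ∎

**Case 1: exponent $2/3$.** Let $\eta<1/(2\max(1,w))$. Then $Y_{TT}(0)>0$, and (23) gives

$$\tfrac\Gamma{16}(1-Y^{-2})\le Y_T^2\le\tfrac\Gamma2(1-Y^{-2}).$$

So $Y_T$ never returns to zero, $Y_T\le\sqrt\Gamma$, and $\int Y^{-2}dT\le2\pi/\sqrt\Gamma$. Choosing $Q$ larger than both bounds, Lemma 2 applies for all time. By (22), $Y_{TT}$ is integrable. Hence $Y/\tau$ has a positive limit.

**Case 2: exponent between $1/3$ and $2/3$.** Let $0<w<1$ and use the data (21). We tune $\eta$ by a shooting argument.

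Define $Y_1$ by $Y_1^{2w-2}=w/8$. At $\eta=1$, the leading part of (23) is $Y^{-2w}-Y^{-2}$, which is at least a positive multiple of $Y-1$ on $[1,Y_1]$. Fix $\eta_1\in(1,2)$ so close to $1$ that such a bound holds for all $\eta\in[\frac12,\eta_1]$. Then take $\epsilon$ small.

For these $\eta$, $Y$ reaches $Y_1$ in a bounded slow time. Afterwards, while $Y_T\ge0$, the refined form of (22) gives

$$-C\,Y^{-1-2w}\le Y_{TT}\le-c\,Y^{-1-2w}, \tag{24}$$

with positive $c,C$ independent of $Q$. With this deceleration and $Y_T\ge0$, the slow time spent in an interval $[Y_*,2Y_*]$ is at most a constant times $Y_*^{1+w}$. Summing over $Y_*=2^jY_1$ and using $w<1$ bounds $\int Y^{-2}dT$ independently of $Q$. Equation (23) bounds $Y_T$ likewise. Thus, for a suitable $Q$, Lemma 2 applies as long as $Y_T\ge0$.

There are three possibilities:

1. $Y_T$ returns to zero in finite time.
2. $Y\to\infty$ and $Y_T$ has a positive limit.
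3. $Y\to\infty$ and $Y_T\to0$.

The first is an open condition on $\eta$, because $Y_{TT}<0$ at the zero. The second is also open, because by (24) $Y_T^2$ can fall by at most $CY_*^{-2w}/w$ once $Y$ has passed $Y_*\ge Y_1$. By (23), the first holds at $\eta=\eta_1$ and the second at $\eta=\frac12$. Since an interval is connected, the third holds for some $\eta$.

For that $\eta$, (15) shows that $b^3/Y^2$ converges, so $\varrho Y^{2+2w}\to\varrho_\infty>0$. All other terms on the right of (11) are $o(\varrho)$. Integrating (11) from infinity gives (19) again, and hence the exponent (2).

The past behaves in the same way. Time reversal, followed by a reflection of the $(\sigma,v)$ variables in their plane, preserves both the equations and the data (21). So $Y$ is even.

### E. Geodesic completeness

In all the cases above, the right side of (16) is integrable, with integral $O(\epsilon)$. So $\beta=O(\epsilon)$ and $\beta$ converges. Also $y=O(\epsilon)$, $y\to0$, and $b^3/Y^2$ converges. By (9), $t/\tau\to1$ and

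$$a_i=Y^{2/3}(1+O(\epsilon))\ge\tfrac12,$$

with $a_i/Y^{2/3}$ convergent at both ends. This proves the asymptotics and, by Section III, completeness.

The physical expansion rates are $H_i=\sqrt F(h+\sigma_i-\mu z/2)$. The curvature components $dH_i/dt+H_i^2$ and $H_iH_j$ are therefore $O(N^{1/2})=O(\epsilon)$.

Finally, with $\epsilon$ and $\eta$ allowed to vary, the data in Section IV C and in Case 1 form relatively open subsets of the hypersurface $K=0$ in the constraint set. Since $K'(0)>0$, every nearby solution crosses that hypersurface at data of the same kind. This gives the openness in (a) and (b), and proves Theorem 1. ∎

In vacuum, (23) can be integrated explicitly. Uniformly in $t$,

$$a_i(t)=\big(1+\tfrac14\Gamma\epsilon^4t^2\big)^{1/3}\big(1+O(\epsilon^{1/2})\big).$$

The error includes the rapid oscillations of the scale factors.

## V. Stelle Gravity with a Cosmological Constant

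We now take $\Lambda=3H^2>0$, with $H>0$ constant, no other matter, and spatial sections $\mathbb T^3$. Put

$$M^2=m^2\Big(1+\frac{4\Lambda}{3\mu^2}\Big).$$

Initial data consist of the spatial metric and its first three time derivatives in Gaussian coordinates. They are subject to four constraints, the normal components of the field equations.

We use the local existence theorem of Noakes [13] (see also [14]): *smooth constrained data on a compact slice have a smooth local development, unique up to isometry.* These references take $\Lambda=0$. The cosmological term has no derivatives and no divergence, so it affects neither the hyperbolic reduction nor the propagation of the constraints.

**Theorem 2.** *Suppose $16\Lambda<3M^2$.*

*(a) There is a geodesically complete, time-symmetric solution $\bar g$ of the form (1) for which each $a_ie^{-H|t|}$ has a positive limit as $t\to\pm\infty$.*

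*(b) All constrained data in a $C^\infty$ neighbourhood of the data of $\bar g$ have a time-like and null geodesically complete development on $\mathbb R\times\mathbb T^3$. In the comoving frame its curvature is bounded and tends exponentially to that of de Sitter space as $t\to\pm\infty$. The expansion of the slices tends to $\pm3H$.*

*(c) $\bar g$ can be chosen so that every smooth metric on $\mathbb T^3$ close to its flat initial metric occurs in such data.*

The hypothesis holds for small $\Lambda$, and for every $\Lambda>0$ if $m\ge2\mu$.

### A. The homogeneous bounce

With $w=-1$, the system (6) admits $R=4\Lambda$, $z=0$, $s=0$. Then $F=M^2/m^2$ is constant, and (7) and (8) become

$$6h^2=2\Lambda/F-\mathcal E_2,\qquad6h'=2\mathcal E_2-|\sigma|^2 .$$

Start from $h=0$, $\sigma=0$, $|v|^2=2\Lambda/F$. With $x=|\sigma|^2$, we have at all times

$$x-\frac{2x^2}{3m^2}\le\mathcal E_2\le\frac{2\Lambda}F<\frac{3m^2}8 .$$

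The left side attains $3m^2/8$ at $x=3m^2/4$. By continuity, $x\le x_*$ for some $x_*<3m^2/4$.

It follows that $\mathcal E_2\ge|v|^2+x/2$, so the solution is bounded and global. With $c=1-4x_*/(3m^2)>0$, it also follows that

$$6h'=2|v|^2+x\Big(1-\frac{4x}{3m^2}\Big)\ge c\,\mathcal E_2=c\Big(\frac{2\Lambda}F-6h^2\Big).$$

Hence $h\to\pm H/\sqrt F$ and $\sigma,v\to0$ exponentially. This proves (a).

### B. Evolution without symmetry

Nonlinear stability of de Sitter space is classical in GR [15]. We use a frame formulation in the manner of Friedrich [16]. Following an idea used in [17], we let the highest derivatives grow and recover decay by interpolation.

The field equations of (4) are

$$FR_{ab}-\tfrac12\Big(R-2\Lambda+\frac{R^2}{6\mu^2}\Big)g_{ab}-(\nabla_a\nabla_b-g_{ab}\Box)F=\frac2{m^2}B_{ab}, \tag{25}$$

where $B_{ab}=(\nabla^c\nabla^d+\frac12R^{cd})C_{acbd}$ is the Bach tensor. Let $r=R-4\Lambda$, let $S_{ab}$ be the trace-free Ricci tensor, and let TF denote the trace-free part. Using the Bianchi identity, (25) splits into

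$$
\begin{aligned}
\Box r&=\mu^2r,\\
\Box S_{ab}&=\Big(m^2F+\frac R3\Big)S_{ab}+\frac13\Big(1-\frac{m^2}{\mu^2}\Big)(\nabla_a\nabla_br)^{\rm TF}-2C_{acbd}S^{cd}+2(S^2)_{ab}^{\rm TF}.
\end{aligned} \tag{26}
$$

Use Gaussian coordinates and an orthonormal frame $e_0=\partial_t$, $e_i=e_i^n\partial_n$, parallel along $e_0$. Define $k$ and $\gamma$ by $\nabla_ie_0=k_{ij}e_j$ and $\nabla_ie_j=k_{ij}e_0+\gamma_{ijl}e_l$, and put $\chi=k-H\delta$. Let $U$ collect the frame components of

$$\chi,\quad\gamma,\quad C,\quad S,\quad\nabla S,\quad r,\quad\nabla r,\quad\nabla\nabla r .$$

Let $\bar e$ be the constant matrix $\lim_{t\to\infty}e^{Ht}e_i^n$ computed for $\bar g$. Put $q=e^{Ht}e-\bar e$ and $W=(U,q)$. For $\bar g$, $W$ is spatially constant and tends to zero as $t\to\infty$.

Every solution satisfies a symmetric hyperbolic system

$$\partial_tW+e^{-Ht}(\bar e+q)_i^nA^i\partial_nW=\mathcal P(W), \tag{27}$$

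with constant symmetric matrices $A^i$ and a polynomial $\mathcal P$ with constant coefficients. It is assembled as follows.

- The frame obeys $\partial_tq=-\chi(\bar e+q)$.
- The connection obeys $\partial_tk_{ij}=-k_{in}k_{nj}-R_{0i0j}$ and $\partial_t\gamma_{ijl}=-k_{in}\gamma_{njl}+g(R(e_0,e_i)e_j,e_l)$.
- The Bianchi identity expresses $\nabla^aC_{abcd}$ linearly through $\nabla S$ and $\nabla r$. It gives the usual symmetric hyperbolic system for the electric and magnetic parts of $C$ [16].
- The tensors $\Xi=S$ and $\Xi=\nabla r$ obey wave equations with sources polynomial in $U$, by (26) and $\Box\nabla_ar=\mu^2\nabla_ar+R_a{}^b\nabla_br$. With the Ricci identity, these express $\partial_t(\nabla_0\Xi)-\sum_ie_i(\nabla_i\Xi)$ and $\partial_t(\nabla_i\Xi)-e_i(\nabla_0\Xi)$ as polynomials in $U$. Finally, $\partial_t\Xi=\nabla_0\Xi$ and $\partial_tr=\nabla_0r$.

De Sitter space is a solution, so $\mathcal P(0)=0$.

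Commute (27) with up to $\ell$ spatial derivatives and apply the Moser inequalities [18]. For $t\ge0$ and $\|W\|_{C^1}\le1$, this gives

$$\frac d{dt}\|W\|_{H^\ell}\le\big(\|\mathcal P'(0)\|+C_\ell\|W\|_{C^1}\big)\|W\|_{H^\ell}. \tag{28}$$

The first coefficient is independent of $\ell$, because the linear term commutes with spatial derivatives.

The same estimates give a continuation criterion. If $\|W\|_{C^1}$ is bounded on a finite time interval, so are all Sobolev norms. The frame stays non-degenerate, since $\partial_t\ln\det e=-\operatorname{tr}k$. The solution thus induces smooth constrained data at the endpoint, and local existence extends it.

### C. Decay

Assume $\|W\|_{C^1}\le1$. Write $\approx$ for equality up to a constant times

$$\mathcal R=e^{-Ht}\|U\|_{C^1}+\|U\|_{C^0}^2 .$$

A spatial frame derivative of any component of $U$ is $\approx0$. Hence, for a tensor $\Xi$ whose components belong to $U$, we have $\nabla_i\Xi\approx HJ_i\Xi$, where $J_i$ is the constant generator of boosts along $e_i$. Dots now denote $\partial_t$.

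*The scalar.* We have $\nabla_ir\approx0$, $\nabla_i\nabla_0r\approx0$ and $\nabla_i\nabla_jr\approx-H\delta_{ij}\dot r$. So

$$\ddot r+3H\dot r+\mu^2r\approx0 .$$

All components of $\nabla r$ and $\nabla\nabla r$ are, up to $\approx$, linear combinations of $r$ and $\dot r$.

*The trace-free Ricci tensor.* Here

$$(J_iS)_{00}=-2S_{0i},\quad(J_iS)_{0j}=-S_{ij}-\delta_{ij}S_{00},\quad(J_iS)_{jl}=-\delta_{ij}S_{0l}-\delta_{il}S_{0j}.$$

Thus $\sum_iJ_i^2$ acts as $8$, $6$ and $2$ on $S_{00}$, $S_{0j}$ and the spatial trace-free part, respectively. Since $\Box S\approx-\ddot S-3H\dot S+H^2\sum_iJ_i^2S$, equation (26) gives

$$\ddot S+3H\dot S+\Big(M^2+4H^2-H^2\sum_iJ_i^2\Big)S\approx\text{linear terms in }r,\dot r .$$

The squared frequencies are $M^2-4H^2$, $M^2-2H^2$ and $M^2+2H^2$. They are positive, since $M^2>16H^2$.

*The connection.* The intrinsic curvature of the slices is $\approx0$. The identity $\dot k_{ij}+(\operatorname{tr}k)k_{ij}=R_{ij}-{}^{(3)}R_{ij}$ therefore gives

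$$\dot\chi_{ij}+3H\chi_{ij}+H(\operatorname{tr}\chi)\delta_{ij}\approx S_{ij}+\tfrac14r\delta_{ij}.$$

The Codazzi equation gives $R_{0ijl}\approx0$, and hence $\dot\gamma+H\gamma\approx0$.

*The Weyl tensor.* The components $C_{ijln}$ and $C_{0ijl}$ determine $C$. By the Gauss and Codazzi equations they are, up to $\approx$, linear in $\chi$, $S$ and $r$.

Altogether, $V=(r,\dot r,S,\dot S,\chi,\gamma)$ obeys $\dot V\approx L_1V$, and $U\approx L_2V$, for constant matrices $L_1,L_2$. The matrix $L_1$ is block triangular, and all its eigenvalues have negative real part. Choose $\zeta\in(0,H)$ with $\|e^{L_1t}\|\le Ce^{-2\zeta t}$. Duhamel's formula, applied at each point of the torus, gives for $t\ge t_1\ge0$

$$\|U(t)\|_{C^0}\le Ce^{-2\zeta(t-t_1)}\|U(t_1)\|_{C^0}+C\int_{t_1}^te^{-2\zeta(t-t')}\mathcal R(t')\,dt'+C\mathcal R(t). \tag{29}$$

Set $L=\|\mathcal P'(0)\|+1$. Fix $\ell$ so large that $\vartheta=3/\ell$ satisfies $\vartheta(L+\zeta)\le\zeta/2$. Suppose $\|W(t_1)\|_{H^\ell}\le\delta$, and make the bootstrap assumptions

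$$\|U\|_{C^0}\le A\delta e^{-\zeta(t-t_1)},\qquad\|W\|_{C^1}\le\min(1,1/C_\ell). \tag{30}$$

By (28), $\|W\|_{H^\ell}\le\delta e^{L(t-t_1)}$. Sobolev embedding and interpolation then give

$$\|U\|_{C^1}\le C\|U\|_{L^2}^{1-\vartheta}\|U\|_{H^\ell}^{\vartheta}\le CA^{1-\vartheta}\delta e^{-\zeta(t-t_1)/2}.$$

Integrating the equation for $q$ yields $\|q\|_{C^1}\le C(1+A^{1-\vartheta})\delta$. Inserting these bounds in (29) yields

$$\|U\|_{C^0}\le C\big(1+A^{1-\vartheta}+A^2\delta\big)\delta e^{-\zeta(t-t_1)}.$$

The constants are independent of $A$, $\delta$ and $t_1$. Taking $A$ large and then $\delta$ small improves both bounds in (30). The solution therefore exists for all $t\ge t_1$, and $U$ decays exponentially.

Now choose $t_1$ so that $\bar g$ has $\|W(t_1)\|_{H^\ell}<\delta/2$. Cauchy stability for (27) on $[0,t_1]$, with the continuation criterion, shows that all sufficiently close data reach $t_1$ with $\|W(t_1)\|_{H^\ell}<\delta$. Time reversal handles the past.

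For a future-directed causal geodesic, $du^0/d\lambda=-k_{ij}u^iu^j$. On any bounded range of $t$ this bounds $|d\ln u^0/dt|$. For $t\ge t_1$, $k$ is positive definite and $u^0$ is non-increasing. So $t$ cannot reach infinity at finite affine parameter, and since the slices are compact the geodesic is future complete. Past completeness follows in the same way. This proves (b).

### D. Inhomogeneous data

Take data whose first and third time derivatives vanish, with $R=4\Lambda$ on the slice. The three momentum constraints hold by time symmetry. The remaining freedom is the spatial metric and the electric Weyl tensor

$$E_{ij}={}^{(3)}R_{ij}^{\rm TF}-\tfrac12R_{ij}^{\rm TF}.$$

On the slice, $S_{00}=\frac12{}^{(3)}R-\Lambda$ and $B_{00}=D^iD^jE_{ij}+\frac12R^{ij}E_{ij}$, where $D$ is the spatial connection. The last constraint in (25) is therefore

$$2D^iD^jE_{ij}+2\,{}^{(3)}R^{ij}E_{ij}-2|E|^2=M^2\big(\tfrac12{}^{(3)}R-\Lambda\big). \tag{31}$$

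The solution $\bar g$ has a flat initial metric and a constant $\bar E$ proportional to $\operatorname{diag}(v_i)$. Choose the three $v_i$ distinct. For a nearby metric, set

$$E=\big((1-2\psi)\bar E+DD\psi\big)^{\rm TF}.$$

At the flat metric and $\psi=0$, the linearization of (31) in $\psi$ is the Fourier multiplier $2|(\xi\otimes\xi)^{\rm TF}+2\bar E|^2$. It is elliptic of order four. It never vanishes, because $(\xi\otimes\xi)^{\rm TF}$ has a repeated eigenvalue and $\bar E$ does not.

The implicit function theorem in Sobolev spaces gives a small solution $\psi$ for every nearby metric, and elliptic regularity makes it smooth. This proves (c) and completes the proof of Theorem 2. ∎

## VI. $f(R)$ Gravity and Brans-Dicke Theory

For comparison, we recall why the other two theories of [2] behave differently. The argument is the Bakry-Émery focusing estimate of Case, applied to scalar-tensor gravity by Woolgar [19], and is not new.

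Let the Brans-Dicke field be $\phi>0$, with $\omega>-1$ and any potential. This includes $f(R)$ gravity with $\phi=df/dR>0$ and $\omega=0$. Along a null geodesic the field equations give

$$\phi R_{ab}n^an^b=T_{ab}n^an^b+\phi_{\lambda\lambda}+\omega\phi_\lambda^2/\phi .$$

If matter obeys the null energy condition, (3) shows that $\Theta=\hat\theta+\phi_\lambda/\phi$ satisfies

$$\frac{d\Theta}{d\lambda}\le-\frac{\hat\theta^2}2-(1+\omega)\frac{\phi_\lambda^2}{\phi^2}\le-\frac{1+\omega}{3+2\omega}\Theta^2 .$$

On a complete geodesic this forces $\Theta\equiv0$, and then $\hat\theta\equiv0$. For rays along $x_1$ in (1), this means that $a_2a_3$ is constant. These theories therefore have no complete bounce of the form (1).

## VII. Conclusions

| Theory | Asymptotics | Complete bounce | Extent |
|---|---|---|---|
| Stelle, any masses | $\alpha>2/3$, including acceleration | ✓ | Open set of metrics (1) |
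| Stelle, condition (5) | $\alpha=2/3$, including vacuum | ✓ | Open set of metrics (1) |
| Stelle, condition (5) | $1/3<\alpha<2/3$ | ✓ | Tuned data |
| Stelle, $0<\Lambda<3M^2/16$ | de Sitter | ✓ | Open set, no symmetry |
| Stelle | $\alpha\le1/3$, including ekpyrosis | Not decided | |
| $f(R)$ with $f'>0$; Brans-Dicke with $\phi>0$, $\omega>-1$ | Any $\alpha>0$ | × | Known [19] |

Once anisotropy is allowed, Stelle gravity does resolve the cosmological singularity for open sets of initial data, with no tachyon and no violation of the null energy condition by matter. This reverses the verdict of [2] on that theory. The preference for acceleration suggested there also takes a precise form: accelerating bounces exist for all masses and need no tuning, whereas our construction stops at the threshold of ekpyrosis.

The results have definite limits. They are classical and rely on the spin-2 ghost, whose quantum status we do not address. They do not say that every solution is regular, since the Kasner metrics remain solutions when $\Lambda=0$. The neighbourhood in Theorem 2 may be very small. Whether the power-law bounces of Theorem 1 survive inhomogeneous perturbations remains open.
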